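\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\ev}[1]{\langle{#1}\rangle}
\newcommand{\A}{{\cal A}}
\newcommand{\G}{{\cal G}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\ZB}{Z_{\rm BTZ}}
\newcommand{\Zl}{Z_{\rm light}}
\newcommand{\Zh}{Z_{\rm heavy}}

\begin{document}
\begin{titlepage}
\begin{center}
{\bf\Large Note on the Mutual Information Transition of\\[4mm]
Extremal BTZ at Finite Central Charge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5in
\begin{abstract}
We bound the von Neumann mutual information of two intervals in the CFTs dual to extremal BTZ and to its near horizon limit, at all cross ratios and without replicas. In every compact unitary CFT with $c\ge1$ it is at least the holographic answer smoothed by an explicit Gaussian, minus a term independent of $c$. At the holographic transition it is therefore at least of order $\sqrt c$. For example, in the vacuum at cross ratio $1/2$ it exceeds $\sqrt{4c\ln2/(3\pi)}-7$. Using the sewing rule of the path integral we also obtain an upper bound that depends only on the spectrum. If the spectrum is that of a light gas together with BTZ black holes, the two bounds agree up to $O(\ln\ln c)$, uniformly through the transition.
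\end{abstract}
\end{titlepage}

\section{Introduction}
Conformal symmetry fixes the vacuum entanglement entropy of one interval in a 2D CFT to be $\frac c3\ln\frac L\epsilon$ \cite{HLW,CC}. It does not fix the mutual information $I=S_A+S_B-S_{A\cup B}$ of two intervals. This is a function of two cross ratios $x,\bar x\in(0,1)$ that depends on the whole theory. The replica method relates it to partition functions of all genera and then requires a continuation in the genus. At large $c$ this was carried out in \cite{Headrick,Hartman,Faulkner}, assuming that one conformal block or one bulk saddle dominates.

The holographic formula \cite{RT,HRT} gives
\begin{equation}
I_{\rm HRT}=\max(0,\mu),\qquad
\mu=\frac c6\ln\frac{x\bar x}{(1-x)(1-\bar x)},\label{mu}
\end{equation}
with a sharp transition on the line $x+\bar x=1$. Following a many-body result of Murthy and Srednicki \cite{MS}, Marolf, Wang and Wang \cite{MWW} and Dong and Wang \cite{DW} argued that such transitions are rounded by a term of order $\sqrt c$. In \cite{MWW}, which treats two intervals explicitly, the area difference of the competing surfaces is a Gaussian variable and the entropy is averaged over it. Their diagonal approximation was later justified in \cite{AP}. These derivations rest on semiclassical gravity or on an ansatz for chaotic eigenstates.

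Less has been established in the CFT. Purity and $I\ge0$ give $I\ge I_{\rm HRT}$ \cite{Headrick}, which is trivial at the transition. Ceyhan and Faulkner \cite{CF} bounded $I$ above by a thermal partition function, and Jia \cite{Jia} and Xu \cite{Xu26} recently sharpened this to the bound \eqref{old} below. That bound is of order $c$ at the transition, so these results leave everything between $0$ and $O(c)$ open there.

For extremal BTZ and its near horizon limit, one interval was studied in \cite{CJS}. Bai, Gao and Xu \cite{BGX} considered two intervals and obtained $I=0$ for $x\to0$ and $I=\mu$ for $x\to1$ by factorizing the twist correlator. They asked for the answer between these limits. We show that it is governed by
\begin{equation}
\G=\int\frac{dy}{\sqrt{2\pi}}\,e^{-y^2/2}\max(0,\mu+\Sigma y)
=\frac\mu2\Big(1+{\rm erf}\frac{\mu}{\sqrt2\,\Sigma}\Big)
+\frac{\Sigma}{\sqrt{2\pi}}\,e^{-\mu^2/2\Sigma^2},\label{G}
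\end{equation}
where
\begin{equation}
\Sigma^2=c\,[v(x)+v(\bar x)],\qquad
v(x)=-\frac13\Big[\frac{\ln x}{1-x}+\frac{\ln(1-x)}{x}\Big].\label{v}
\end{equation}
Our first result, \eqref{lower}, is that $I\ge\G-O(1)$, with an explicit error independent of $c$. It needs no large $c$ limit, no sparseness and no bulk dual. Our second result, \eqref{upper}, bounds $I-\G$ above in terms of the spectrum, with no assumption on OPE coefficients. Under the spectral conditions \eqref{spec} the two give $I=\G+O(\ln\ln c)$. The Gaussian form \eqref{G} is the prediction of \cite{MWW}. What is new is that it is a lower bound for all theories, and that it follows from the CFT when \eqref{spec} holds.

Section 2 recalls the two states and their cross ratios. Sections 3 and 4 derive the lower and upper bounds, and section 5 contains some discussion.

\section{Intervals in the CFTs dual to extremal BTZ}
Let $r_0$ be the horizon radius of the extremal black hole and $R$ the AdS radius, and put $z=\phi+t/R$, $\bar z=\phi-t/R$. On the boundary, the transformation to Poincar\'e coordinates becomes \cite{CJS}
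\begin{equation}
w=z,\qquad \bar w=\frac{1}{2\kappa}e^{2\kappa\bar z},\qquad \kappa=\frac{r_0}{R}.\label{map}
\end{equation}
This describes the UV CFT. The near horizon geometry gives the same map in its own null coordinates with $\kappa=1$, and describes the IR CFT. As in \cite{CJS,BGX} we ignore the periodicity of the angle, so that each state is a vacuum pulled back by \eqref{map}. The entropy of an interval is then
\begin{equation}
S(L)=\frac c6\ln\frac L\epsilon+\frac c6\ln\frac{\sinh\kappa L}{\kappa\epsilon}.\label{one}
\end{equation}

Take $A=(0,L)$ and $B=(L+l,2L+l)$. Let $w_1<\dots<w_4$ be the images of the endpoints, and write $w_{ij}=w_i-w_j$. The cross ratios are
\begin{equation}
x=\frac{w_{21}w_{43}}{w_{31}w_{42}}=\frac{L^2}{(L+l)^2},\qquad
\bar x=\frac{\sinh^2\kappa L}{\sinh^2\kappa(L+l)},\label{cross}
\end{equation}
and \eqref{mu} becomes the expression found in \cite{BGX},
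\begin{equation}
\mu=\frac c6\ln\frac{L^2}{l(2L+l)}
+\frac c6\ln\frac{\sinh^2\kappa L}{\sinh\kappa l\,\sinh\kappa(2L+l)}.
\end{equation}

The map \eqref{map} identifies the observables and the state of $A\cup B$ with those of two causal diamonds in the vacuum. It is therefore enough to study the vacuum function $I(x,\bar x)$ at independent $x$ and $\bar x$. We compactify the $w$ and $\bar w$ lines to circles. We write $C=(w_2,w_3)$ for the gap, and $D$ for the interval that runs from $w_4$ through infinity to $w_1$. Finally we define $d,d'>0$ by
\begin{equation}
x=\frac1{\cosh^2(d/2)},\qquad 1-x=\frac1{\cosh^2(d'/2)},
\end{equation}
and define $\bar d,\bar d'$ from $\bar x$ in the same way. A M\"obius map brings the intervals to
\begin{equation}
A=(-1,1),\qquad B=\{|w|>e^d\}.\label{frame}
\end{equation}
The pair $C,D$ can be brought to the same form with $d'$ in place of $d$.

\section{Lower bound for two disjoint intervals}
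By a compact unitary CFT we mean a theory with the following standard properties.
\begin{enumerate}
\item The diamonds carry local von Neumann algebras $\A(\cdot)$ on a Hilbert space $\Hi$ with a unique vacuum $\Omega$. They are covariant under two commuting positive energy Virasoro algebras with $c=\bar c\ge1$. The modular flow $\Delta_A^{it}$ of a diamond is the M\"obius flow that preserves it \cite{BGL}.
\item The partition function $Z(\beta,\bar\beta)=\Tr e^{-\beta L_0-\bar\beta\bar L_0}$ is finite for $\beta,\bar\beta>0$. The algebra $M$ generated by $\A(A)$ and $\A(B)$ is then a factor, isomorphic to their tensor product \cite{BDL}. The mutual information is the relative entropy between the vacuum and the product of its restrictions. It is finite, since \cite{Jia,Xu26}
\begin{equation}
I\le\ln Z(2d,2\bar d).\label{old}
\end{equation}
We recover this below \eqref{holder}.
\item Complementary regions purify each other. That is, the commutant $M'$ is generated by $\A(C)$ and $\A(D)$, which is the algebraic counterpart of modular invariance \cite{complete}, and
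\begin{equation}
I_{A:B}-I_{C:D}=\mu.\label{purity}
\end{equation}
This is the cutoff independent form of $S_{A\cup B}=S_{C\cup D}$ combined with the one-interval formula \cite{CH,Headrick}.
\end{enumerate}

Let $\rho$ be the density of the vacuum on $M$, and let $\sigma=\rho_A\otimes\rho_B$ and $\tau=\rho_C\otimes\rho_D$ be the densities of the two product states. We write vectors as matrices, with $M$ acting on the left, $M'$ on the right, and $\Omega=\rho^{1/2}$. No cutoff is implied. The densities are elements of Haagerup's space $L^1(M)$, the Hilbert space is $L^2(M)$, and products, traces and H\"older's inequality for the norms $\|\cdot\|_p$ work as they do for matrices \cite{Terp}. Define self-adjoint operators $\hat I$ and $X$ by
\begin{equation}
e^{-it\hat I}\xi=\sigma^{it}\xi\rho^{-it},\qquad
e^{-itX}\xi=\sigma^{it}\xi\tau^{-it}.
\end{equation}
With brackets denoting vacuum expectation values, we have
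\begin{equation}
\ev{\hat I}=I,\qquad \ev{e^{-\hat I}}=\Tr\sigma=1.\label{Ihat}
\end{equation}
In terms of modular Hamiltonians $X=K_A+K_B-K_C-K_D$, so $X$ plays the role of the area difference. The operator $e^{-X}$ is Connes' spatial derivative. Xu \cite{Xu20,Xu26} used the mean of its logarithm, for product states with geometric modular flow, to prove relations of the type \eqref{purity} in chiral theories. We will use the whole distribution of $X$.

We first compare $X$ with $\hat I$. For real $\lambda$ let
\begin{equation}
\xi_\lambda=(1+e^{\hat I-\lambda})^{-1}\Omega .
\end{equation}
As in the basic lemma of Tomita--Takesaki theory \cite{Takesaki}, we write
\begin{equation}
\frac1{1+e^y}=e^{-y/2}\int\frac{e^{-ity}\,dt}{2\cosh\pi t}.
\end{equation}
Since $e^{-\hat I/2}\Omega=\sigma^{1/2}$, this gives
\begin{equation}
\xi_\lambda=e^{\lambda/2}\sigma^{1/2}W_\lambda,\qquad
W_\lambda=\int\frac{e^{it\lambda}\,dt}{2\cosh\pi t}\,\sigma^{it}\rho^{-it}\in M .
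\end{equation}
Hence $\xi_\lambda$ is in the domain of $e^{X/2}$, and $e^{(X-\lambda)/2}\xi_\lambda=W_\lambda\tau^{1/2}$. The vectors $\sigma^{it}\rho^{-it}\tau^{1/2}$ have unit norm, so Plancherel's theorem gives
\begin{equation}
\int_{-\infty}^{\infty}d\lambda\,\big\|e^{(X-\lambda)/2}\xi_\lambda\big\|^2
=2\pi\int\frac{dt}{4\cosh^2\pi t}=1.\label{planch}
\end{equation}
Completing the square, as in Kosaki's formula for relative entropy \cite{Kosaki}, shows that every $\xi$ in this domain obeys
\begin{equation}
\Big\langle\frac{e^{X-\lambda}}{1+e^{X-\lambda}}\Big\rangle
\le\|\Omega-\xi\|^2+\big\|e^{(X-\lambda)/2}\xi\big\|^2 .
\end{equation}
We take $\xi=\xi_\lambda$, for which the first term on the right is $\ev{(1+e^{\lambda-\hat I})^{-2}}$. Integrating over $\lambda>0$ and using \eqref{planch},
\begin{align}
\ev{\ln(1+e^X)}
&\le\Big\langle\ln(1+e^{\hat I})-\frac{e^{\hat I}}{1+e^{\hat I}}\Big\rangle+1\nonumber\\
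&=I+\Big\langle\ln(1+e^{-\hat I})+\frac{e^{-\hat I}}{1+e^{-\hat I}}\Big\rangle .
\end{align}
The last bracket contains a concave function of $e^{-\hat I}$. Jensen's inequality and \eqref{Ihat} therefore give
\begin{equation}
I\ \ge\ \ev{\ln(1+e^X)}-\ln2-\tfrac12\ \ge\ \ev{X_+}-\ln2-\tfrac12,\label{key}
\end{equation}
where $X_+=\max(0,X)$.

Next we show that the distribution of $X$ depends on the theory only through $c$. The modular flow of an interval running from $a$ to $b$ is generated by $2\pi$ times the vector field $(w-a)(b-w)/(b-a)$. Let $f$ equal this field on each of $A$ and $B$, and minus this field on each of $C$ and $D$. The slopes match at all four endpoints, so $f$ is $C^1$ and piecewise smooth, with Fourier coefficients $f_n=O(|n|^{-3})$. Carpi and Weiner \cite{CW} showed that the smeared stress tensor is essentially self-adjoint on finite energy vectors whenever $\sum|f_n|(1+|n|^{3/2})<\infty$, and that its unitary group is strongly continuous with respect to this norm. Thus
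\begin{equation}
Y=2\pi\int dw\,f(w)T(w)
\end{equation}
is self-adjoint, and so is its partner $\bar Y$. Convolving $f$ with a narrow bump on the circle gives smooth fields that converge in this norm and are M\"obius away from the endpoints. It follows that $e^{-it(Y+\bar Y)}$ acts as the modular flow on $\A(A)$ and $\A(B)$, and as its inverse on $\A(C)$ and $\A(D)$.

The group $e^{-itX}$ acts in the same way. Since $M$ and $M'$ generate all bounded operators, $X-Y-\bar Y$ is a constant, namely $\ev X$. By Lemma 3.1 of \cite{Xu26}, $\ev X$ is the difference of the relative entropies on $M$ and $M'$ whenever both are finite and $\Omega$ is in the domain of $X$. With \eqref{purity} we get
\begin{equation}
X=\mu+Y+\bar Y.\label{X}
\end{equation}
The two chiral terms are independent random variables of mean zero. Each can be computed in the vacuum Virasoro module.

For the variance we add a M\"obius field to $f$ so that it vanishes on $D$, which does not change $Y\Omega$. We have $f'''=\sum_i j_i\,\delta(w-w_i)$ with
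\begin{equation}
j_1=-\frac{2w_{42}}{w_{21}w_{41}},\quad j_2=\frac{2w_{31}}{w_{21}w_{32}},\quad
j_3=-\frac{2w_{42}}{w_{32}w_{43}},\quad j_4=\frac{2w_{31}}{w_{41}w_{43}}.
\end{equation}
Now use $12(w-w')^{-4}=\partial_w^3\partial_{w'}^3[(w-w')^2\ln|w-w'|]$ and integrate by parts:
\begin{align}
\ev{Y^2}&=\frac c2\int\frac{f(w)f(w')\,dw\,dw'}{(w-w'-i0)^4}
=\frac c{12}\sum_{i>k}j_ij_k\,w_{ik}^2\ln w_{ik}\nonumber\\
&=\frac c3\Big[\frac{\ln(w_{31}w_{42})}{x(1-x)}-\frac{\ln(w_{21}w_{43})}{1-x}
-\frac{\ln(w_{32}w_{41})}{x}\Big]=c\,v(x).\label{var}
\end{align}
So $X$ has mean $\mu$ and variance $\Sigma^2$.

To compare $X$ with a Gaussian we need a fourth moment. Let $\varphi_c(t)=|\ev{e^{-itY}}|^2$ at central charge $c$. Tensor products give $\varphi_{c_1+c_2}=\varphi_{c_1}\varphi_{c_2}$ for $c_1,c_2\ge1$, and $0\le\varphi_c\le1$. For large integers $q$ this implies $\varphi_1^{\lfloor qc\rfloor+2}\le\varphi_c^{\,q}\le\varphi_1^{\lfloor qc\rfloor-1}$. Hence $\varphi_c=\varphi_1^{\,c}$, as is known for smooth $f$ \cite{FH}.

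We compute $\varphi_1$ with a free complex fermion. Let $P$ be the projection on its Fermi sea, and $P_t$ the image of $P$ under the flow of $2\pi f$. The overlap of two Fock vacua is \cite{PS}
\begin{equation}
\varphi_1(t)=\det\big[1-P(1-P_t)P\big],\qquad
\Tr P(1-P_t)P=\tfrac12\|P_t-P\|_2^2\equiv n(t).\label{det}
\end{equation}
The flow is M\"obius on each interval, so $P_t-P$ only connects different intervals. On two such intervals choose coordinates $u,u'$ in which the flow is translation by $2\pi t$, and put $m=(u+u')/2$, $r=u-u'$. For suitable origins the kernel of $P$ is $\pm k/2\pi i$, where
\begin{equation}
k=\frac1{2\cosh\frac r2+e^{\pm m}}\qquad{\rm or}\qquad
k=\frac1{2\cosh\frac d2\cosh m+2\sinh\frac d2\cosh\frac r2}.
\end{equation}
The first form holds for adjacent intervals. The second holds for $A,B$, and with $d'$ for $C,D$.\footnote{Transform $|w-w'|^{-1}$ as a half density in each variable. For adjacent intervals use $w=-e^u$, $w'=e^{u'}/(1+e^{u'})$. In the frame \eqref{frame} use $w=\tanh(u/2)$, $w'=-e^d\coth(u'/2)$.}

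In both cases, at fixed $r$,
\begin{equation}
\int dm\,(\partial_m^2k)^2\le3\int dm\,(\partial_mk)^2.\label{three}
\end{equation}
In the first case this holds because $|\partial_m^2k|\le|\partial_mk|$. In the second, rescale $k$ to $(p+\cosh m)^{-1}$ with $p>0$, and put $h=k^2\cosh m$. Then $|\partial_m^2k|\le h$ and $|\partial_mk|=h\,|\tanh m|$. Both $h^2\cosh^2m$ and $\tanh^2m$ increase with $|m|$. So the average of $\tanh^2m$ with weight $h^2$ is at least its average with weight $\cosh^{-2}m$, which is $1/3$.

Let $v_0$ be the sum of the finite integrals $\int dm\,dr\,(\partial_mk)^2$ over the six pairs of intervals. The flow shifts $m$ by $2\pi t$. We Fourier transform in $m$ and use \eqref{three} with $y^2-y^4/12\le2-2\cos y\le y^2$ to get
\begin{equation}
v_0t^2-\pi^2v_0t^4\le n(t)\le v_0t^2 .
\end{equation}
For any central charge $c'\ge1$, \eqref{det} gives $1-c'n\le\varphi_{c'}\le e^{-c'n}$, and hence
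\begin{equation}
0\le\varphi_{c'}(t)-1+c'v_0t^2\le\big(\pi^2c'v_0+\tfrac12c'^2v_0^2\big)t^4 .
\end{equation}
Here $\varphi_{c'}$ is the characteristic function of the difference of two independent copies of $Y$. Comparison with \eqref{var} shows that $v_0=v(x)$. The fourth moment of the difference is $2\ev{Y^4}+6\ev{Y^2}^2$, so Fatou's lemma applied to $\cos y-1+y^2/2\ge0$ yields
\begin{equation}
\ev{Y^4}\le12\pi^2\ev{Y^2}+3\ev{Y^2}^2.\label{four}
\end{equation}

Now take $c'=c/\lfloor c\rfloor\in[1,2)$. By the tensor product property, $X-\mu$ is distributed as a sum of $2\lfloor c\rfloor$ independent variables $Y_i$, each at central charge $c'$. With $v_*=\max(v(x),v(\bar x))$, the Cauchy--Schwarz inequality and \eqref{four} give
\begin{equation}
\ev{|Y_i|^3}\le\ev{Y_i^2}\sqrt{12\pi^2+6v_*}.
\end{equation}
Goldstein's theorem \cite{Goldstein} concerns a sum of independent variables of mean zero and total variance $\Sigma^2$. It states that the $L^1$ distance between the distribution function of the sum and that of the corresponding Gaussian is at most $\Sigma^{-2}\sum_i\ev{|Y_i|^3}$. This distance bounds the error in $\ev{|X|}$. Since $X_+=(X+|X|)/2$ and the means agree,
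\begin{equation}
\big|\ev{X_+}-\G\big|\le\varepsilon,\qquad
\varepsilon\equiv\sqrt{3\pi^2+\tfrac32v_*}.\label{clt}
\end{equation}

Combining \eqref{key} and \eqref{clt}, we obtain our first result. \emph{In every CFT with properties 1--3, and for all $x,\bar x\in(0,1)$,}
\begin{equation}
\boxed{\ I(x,\bar x)\ \ge\ \G-\varepsilon-\ln2-\tfrac12\ }\label{lower}
\end{equation}

On the transition line we have $\mu=0$ and $v(x)=v(\bar x)$, so $\G=\sqrt{c\,v(x)/\pi}$. At the symmetric point $v=\frac43\ln2$, and
\begin{equation}
I(\tfrac12,\tfrac12)\ \ge\ \sqrt{\frac{4c\ln2}{3\pi}}-7.\label{half}
\end{equation}
Thus no sequence of CFTs with $c\to\infty$ obeys the holographic formula at the transition with an error $o(\sqrt c)$.

For the UV CFT we insert \eqref{cross} in \eqref{lower}, and for the IR CFT we do the same with $\kappa=1$. Both cross ratios decrease with $l$, so the transition occurs at a single separation $l_*$. For $\kappa L\to\infty$ it satisfies $2l_*/L\simeq e^{-2\kappa l_*}$, which gives
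\begin{equation}
2\kappa l_*=\ln\kappa L-\ln\ln\kappa L+o(1),\qquad
\G\big|_{l=l_*}\simeq\sqrt{\frac{c}{3\pi}\ln\kappa L}.\label{btz}
\end{equation}
In this limit $\varepsilon/\G\to\sqrt{3\pi/(2c)}$. So at fixed large $c$ the correction at the transition grows without bound as the intervals probe the horizon.

\section{Upper bound for two disjoint intervals}
We now look for a converse to \eqref{key}. In this section we also use the description of the CFT by path integrals \cite{Segal}. It enters through the annulus rule \eqref{sew} and through modular invariance,
\begin{equation}
Z(\beta,\bar\beta)=\ZB(\beta,\bar\beta)\,Z(\beta^\vee,\bar\beta^\vee),\qquad
\ZB=e^{\frac c{24}(\beta^\vee-\beta+\bar\beta^\vee-\bar\beta)},\qquad
\beta^\vee=\frac{4\pi^2}\beta .\label{mod}
\end{equation}
In the spirit of \cite{HKS} we divide the Virasoro families into a light set and a heavy set, so that $Z=\Zl+\Zh$. The division is arbitrary. Define
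\begin{equation}
Q_1=Z(2d,2\bar d)\sup_{\beta\le2d,\ \bar\beta\le2\bar d}\frac{\Zl}{Z},\qquad
Q_2=\sup_{\beta^\vee\ge2d',\ \bar\beta^\vee\ge2\bar d'}\frac{\Zh}{\ZB},\label{Q}
\end{equation}
where the ratios are evaluated at $(\beta,\bar\beta)$. We also put
\begin{equation}
Q=\max(1,Q_1,Q_2),\quad
Z_*=\max\big(Z(2d,2\bar d),Z(2d',2\bar d')\big),\quad \Lambda=2+\ln Z_* .
\end{equation}
The idea is to compare the light part of the state with $\sigma$ and the heavy part with $\tau$.

We start with the vector $F=\sigma^{-1/4}\rho\,\sigma^{-1/4}$. The tensor product structure of $M$ identifies $L^2(M)$ with $\Hi\otimes\Hi$. There $F$ is characterized by having overlap $\ev{ab}$ with $\Delta_A^{1/4}a\Omega\otimes\Delta_B^{1/4}b\Omega$, for $a\in\A(A)$ and $b\in\A(B)$. In the frame \eqref{frame}, let $V$ be the dilation that maps $A$ onto the complement of $B$. Buchholz, D'Antoni and Longo \cite[Proposition 3.1]{BDL} showed, for each chirality, that
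\begin{equation}
\Delta_B^{-1/4}\Delta_A^{-1/4}=VE,\qquad E=e^{-dL_0-\bar d\bar L_0}.
\end{equation}
With $J_B$ the modular conjugation, it follows that
\begin{equation}
\ev{ab}=\big(J_B\Delta_B^{1/4}b\Omega,\ VE\,\Delta_A^{1/4}a\Omega\big).
\end{equation}
Thus $F$ corresponds to the Hilbert--Schmidt operator $VE$. The modular flow of $\sigma$ changes this operator to $\Delta_B^{-is}VE\Delta_A^{is}=V\Delta_A^{is}E\Delta_A^{is}$. Therefore
\begin{equation}
\Tr\big(F\sigma^{is}F\sigma^{-is}\big)={\rm Tr}_{\Hi}\big(E\Delta_A^{is}\big)^2=Z(\gamma,\bar\gamma),\qquad
\cosh\frac\gamma4=\cosh\frac d2\,\cosh\pi s,\label{torus}
\end{equation}
and similarly for $\bar\gamma$. The last step holds because the character of a M\"obius contraction depends only on its multiplier, and the $SL(2,\mathbb C)$ matrix of $E\Delta_A^{is}$ has trace $2\cosh\frac d2\cosh\pi s$. The same formula holds with $\sigma,d,\bar d$ replaced by $\tau,d',\bar d'$.

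The link to the mutual information is H\"older's inequality. For $\eta\in L^4(M)$,
\begin{equation}
\big\|e^{\hat I/4}(\sigma^{1/4}\eta)\big\|=\|\eta\rho^{1/4}\|_2\le\|\eta\|_4=\|\eta\eta^*\|_2^{1/2}.\label{holder}
\end{equation}
Taking $\sigma^{1/4}\eta=\Omega$ and using Jensen's inequality and \eqref{torus} gives \eqref{old}. We will instead apply \eqref{holder} to $(1+e^X)^{-\zeta}\Omega$ with ${\rm Re}\,\zeta=\frac14$, which damps the large values of $X$.

For $0\le{\rm Re}\,\nu\le\frac14$ write
\begin{equation}
e^{-\nu X}\Omega=\sigma^{1/4}\eta(\nu),\qquad \eta(\nu)=\sigma^{\nu-1/4}\rho^{1/2}\tau^{-\nu}.
\end{equation}
By \eqref{torus}, $\|\eta\|_4^4$ equals $Z(2d,2\bar d)$ on the left edge of the strip and $Z(2d',2\bar d')$ on the right edge. So $\eta$ is a bounded analytic function with values in $L^4(M)$.\footnote{Apply the three lines theorem to $(\xi,e^{-\nu X}\Omega)$, which on both edges is at most $Z_*^{1/4}\|\sigma^{1/4}\xi\|_{4/3}$ in modulus, and use the duality of $L^4$ and $L^{4/3}$.} We need to estimate the vectors
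\begin{equation}
F_\alpha(t,t')=\eta(\alpha+it)\,\eta(\alpha+it')^*\in\Hi\otimes\Hi .
\end{equation}

For $\alpha=0$ and $\alpha=\frac14$ these are path integrals on an annulus. Each $\rho^{1/2}$ is a half plane bounded by $A,C,B,D$. A factor $\sigma^{-1/4}$ removes the half discs on $A$ and $B$, and $\tau^{-1/4}$ removes those on $C$ and $D$. Imaginary powers slide the corresponding edges along the modular flow. The product glues the two half planes along their $C$ edges and their $D$ edges. One boundary circle is formed by the two $A$ edges and the other by the two $B$ edges. The angles at each endpoint add to $\pi$, so there are no corners. The two chiralities see the annuli built from $x$ and from $\bar x$.

Suppose these annuli are conformal to cylinders of circumference $2\pi$ and lengths $\beta/2$ and $\bar\beta/2$. The sewing rule says that the amplitude is $e^{-(\beta L_0+\bar\beta\bar L_0)/2}$, up to a scalar and up to reparametrizations of the two boundary circles. Reparametrizations are unitary and preserve each Virasoro family. If $\Pi$ projects the first factor of $\Hi\otimes\Hi$ on the light families, we therefore have
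\begin{equation}
\frac{\|\Pi F_\alpha\|^2}{\|F_\alpha\|^2}=\frac{\Zl(\beta,\bar\beta)}{Z(\beta,\bar\beta)},\qquad\alpha=0,\tfrac14.\label{sew}
\end{equation}
The conformal anomaly cancels in this ratio.

At $\alpha=0$, the map $\ln w$ in the frame \eqref{frame} turns each half of the annulus into a rectangle of width $\pi$, with length $d$ from $A$ to $B$. The family of curves joining the two boundary circles has modulus $4\pi/\beta$. It contains the curves that stay in either rectangle, and these have total modulus $2\pi/d$. Hence $\beta\le2d$ however the edges slide, and likewise $\bar\beta\le2\bar d$. H\"older's inequality gives $\|F_0\|^2\le Z(2d,2\bar d)$, so
\begin{equation}
\|\Pi F_0(t,t')\|^2\le Q_1.\label{left}
\end{equation}

At $\alpha=\frac14$, put $\tilde F=\tau^{-1/4}\rho\,\tau^{-1/4}$ and $s=t-t'$. Cyclicity of the trace and \eqref{torus} give
\begin{equation}
\|F_{1/4}\|^2=\Tr\big(\tilde F\tau^{is}\tilde F\tau^{-is}\big)=Z(\gamma,\bar\gamma),\qquad
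\gamma\ge2d',\quad\bar\gamma\ge2\bar d'.
\end{equation}
This is the path integral on the double of the annulus, a rectangular torus. It is now cut along the $C$ and $D$ edges instead of the $A$ and $B$ edges. The two cycles are exchanged, so $\beta^\vee=\gamma$ and $\bar\beta^\vee=\bar\gamma$. From \eqref{sew} and \eqref{mod} we get
\begin{equation}
\|(1-\Pi)F_{1/4}(t,t')\|^2=\frac{\Zh(\beta,\bar\beta)}{\ZB(\beta,\bar\beta)}\le Q_2.\label{right}
\end{equation}

The function $\nu\mapsto\eta(\nu+it)\,\eta(\bar\nu+it')^*$ is analytic, and its squared norm is at most $Z_*$. Apply the three lines theorem to its two projections, using \eqref{left} and \eqref{right}. For $\delta=1/(4\Lambda)\le\frac18$ we have $Z_*^{4\delta}\le e$, and so for all $t,t'$
\begin{equation}
\|\Pi F_\delta(t,t')\|^2\le eQ,\qquad \|(1-\Pi)F_{1/4-\delta}(t,t')\|^2\le eQ.\label{inside}
\end{equation}

Now let $\zeta=\frac14+iy$. The Mellin--Barnes formula gives $(1+e^X)^{-\zeta}\Omega=\sigma^{1/4}\eta_\zeta$, with
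\begin{equation}
\eta_\zeta=\int_{{\rm Re}\,\nu=\alpha}\frac{d\nu}{2\pi i}\,
\frac{\Gamma(\nu)\Gamma(\zeta-\nu)}{\Gamma(\zeta)}\,\eta(\nu)\label{MB}
\end{equation}
for any $0<\alpha<\frac14$. In what follows the $a_i$ are numerical constants. By Stirling's formula,
\begin{equation}
|\Gamma(\nu)|\le a_1(1+|\nu|^{-1})e^{-\pi|{\rm Im}\,\nu|/2},\qquad
|\Gamma(\zeta)|^{-1}\le a_1(1+|y|)e^{\pi|y|/2}.
\end{equation}
So on each of the lines $\alpha=\delta$ and $\alpha=\frac14-\delta$, the scalar kernel in \eqref{MB} has $L^1$ norm at most $a_2(1+|y|)^2\ln4\Lambda$. We compute $\Pi(\eta_\zeta\eta_\zeta^*)$ on the first line and $(1-\Pi)(\eta_\zeta\eta_\zeta^*)$ on the second. With \eqref{inside} this gives
\begin{equation}
\|\eta_\zeta\|_4^4=\|\eta_\zeta\eta_\zeta^*\|_2^2\le2eQ\,\big[a_2(1+|y|)^2\ln4\Lambda\big]^4.\label{eta}
\end{equation}

Finally we differentiate a three lines bound at the edge of the strip, a device familiar from trace inequalities \cite{SBT}. Let $\hat I_q$ be $\hat I$ truncated to $[-q,q]$. The function
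\begin{equation}
g(\zeta)=(1+\zeta)^{-2}\big\langle e^{\zeta\hat I_q}(1+e^X)^{-\zeta}\big\rangle
\end{equation}
is bounded and continuous on $0\le{\rm Re}\,\zeta\le\frac14$ and analytic inside. On the left edge $|g|\le1$. On the right edge we use $e^{\hat I_q/2}\le1+e^{\hat I/2}$, \eqref{holder} and \eqref{eta} to get $|g|\le a_3Q^{1/4}\ln4\Lambda$. Hence $|g(\theta)|\le(a_3Q^{1/4}\ln4\Lambda)^{4\theta}$ for real $\theta$. Since $g(0)=1$, the right derivative at $\theta=0$ obeys
\begin{equation}
\ev{\hat I_q}-\ev{\ln(1+e^X)}-2\le\ln Q+4\ln\ln4\Lambda+4\ln a_3 .
\end{equation}
We let $q\to\infty$ and use $\ln(1+e^X)\le X_++\ln2$ and \eqref{clt}. This is our second result. \emph{In every CFT with properties 1--3 that obeys \eqref{mod} and the sewing rule, for any choice of light families and all $x,\bar x\in(0,1)$,}
\begin{equation}
\boxed{\ I(x,\bar x)\ \le\ \G+\ln Q+4\ln\ln4\Lambda+\varepsilon+a_0\ }\label{upper}
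\end{equation}
\emph{where $a_0$ is a numerical constant.}

To see when the two bounds meet, consider a family of theories with $c\to\infty$. Suppose there are constants $N\ge1$ and $b$, independent of $c$, such that for all $\beta,\bar\beta\le b$
\begin{equation}
\Zl\le N\,e^{\frac c{24}[(\beta^\vee-b)_++(\bar\beta^\vee-b)_+]},\qquad
\Zh\le N\,\ZB.\label{spec}
\end{equation}
The first condition says that the light states form a gas with bounded free energy up to a fixed temperature, and grow no faster than Cardy's formula beyond it. The second says that the heavy states do not outweigh the BTZ saddle. These conditions are more restrictive than the sparseness assumed in \cite{HKS}.

Let $2d,2\bar d,2d',2\bar d'$ all lie in $[b^\vee,b]$. This region contains a neighbourhood of $x=\bar x=\frac12$ once $b>\pi^2/\ln(1+\sqrt2)\approx11.2$, and it exhausts the unit square as $b\to\infty$. The second condition gives $Q_2\le N$ at once. For $\beta\le2d$ we have $(\beta^\vee-b)_+\le\beta^\vee-(2d)^\vee$, and \eqref{mod} gives $Z\ge\ZB$. So in the range that defines $Q_1$,
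\begin{equation}
\frac{\Zl}{Z}\le\min\Big(1,\frac{N}{\ZB(2d,2\bar d)}\Big),\qquad
Z(2d,2\bar d)\le N\big(1+\ZB(2d,2\bar d)\big).
\end{equation}
Thus $Q_1\le N+N^2$. The second inequality also holds for $d',\bar d'$, so $\Lambda=O(c)$. Then \eqref{lower} and \eqref{upper} give, uniformly in the region,
\begin{equation}
-O(1)\ \le\ I(x,\bar x)-\G\ \le\ 4\ln\ln c+O(1).\label{final}
\end{equation}
In particular such theories attain the coefficient of $\sqrt c$ in \eqref{half}. For comparison, the right side of \eqref{old} at that point is at least $\ln\ZB(2d,2d)>0.63\,c$.

\section{Conclusion}
We have bounded the mutual information of two intervals in the UV and IR CFTs of extremal BTZ at arbitrary size and separation. The lower bound \eqref{lower} depends only on $c$ and the cross ratios. It shows that a rounding of order $\sqrt c$ is forced by unitarity and conformal symmetry. For theories obeying \eqref{spec}, formula \eqref{final} gives the whole crossover, and the two values $0$ and $\mu$ of \cite{BGX} are its tails at $\mu\ll-\Sigma$ and $\mu\gg\Sigma$. Such theories minimize the mutual information at given $c$, up to $O(\ln\ln c)$. If both the UV and the IR theory obey \eqref{spec}, their mutual informations are the same function of the cross ratios to this accuracy, even when their operator contents differ. This is a von Neumann version of the equality conjectured in \cite{BGX}.

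The two results rest on different inputs. The lower bound uses only properties 1--3. The upper bound also takes the sewing rule as part of the definition of a CFT, and applies it to gluings that are piecewise analytic. We have not shown that any particular family of CFTs satisfies \eqref{spec}, so the sharpness of \eqref{lower} is conditional on the existence of one. It would be interesting to remove the $\ln\ln c$ term, to restore the periodicity of the BTZ angle, and to treat points where three or more extremal surfaces compete.

\end{document}
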